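\documentclass[a4paper,12pt]{article}
\usepackage[left=2.2cm,right=2.2cm,top=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs,cite,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\MSbar}{\ensuremath{\overline{\text{MS}}}}
\newcommand{\GeV}{\text{GeV}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\Large\bf\boldmath Correlator with tensor currents and two masses beyond two loops:\\[2mm]
quark-loop corrections and the large-$\beta_0$ limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We extend the correlator of two flavour-non-diagonal tensor currents of massive quarks beyond next-to-leading order.
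For arbitrary quark masses and external momentum, we obtain all three-loop contributions with a second quark loop, massless or massive, and the terms of order $\alpha_s^n\beta_0^{n-1}$ for every $n$.
They are given as convergent integrals with explicit integrands.
For the lowest moment at zero momentum, which enters unitarity bounds, we find the all-order generating function in closed form, with exact dependence on both masses.
The $\alpha_s^2\beta_0$ term lowers this moment by $3.5$--$5.2\%$ for $b$-quark currents.
The three-loop terms proportional to $C_F^2$ and $C_FC_A$ are not calculated.
\end{abstract}

\tableofcontents

\section{Introduction}

Rare and semileptonic $B$ decays test the Standard Model only as precisely as the relevant hadronic matrix elements are known.
Those of the tensor current are needed for $b\to s\gamma$ and $b\to s\ell^+\ell^-$, and for possible new interactions in $b\to c\ell\bar\nu$.
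Unitarity bounds and QCD sum rules constrain them through dispersion relations for two-point correlators; see Refs.~\cite{Colangelo,Gubernari} for reviews.
The main input to both methods is the perturbative coefficient of the identity operator in the operator product expansion (OPE) of the correlator.

For (axial-)vector and (pseudo)scalar currents with two masses, this coefficient is known at next-to-leading order (NLO) for any momentum~\cite{Djouadi}, and its moments at $q^2=0$ are known at next-to-next-to-leading order (NNLO)~\cite{Grigo}.
With one massless quark, the moments have been calculated at four loops~\cite{Maier}.
All-order results in the large-$\beta_0$ limit exist for the equal-mass moments of these currents~\cite{GrozinSturm,Boito} and for the static heavy-light correlator~\cite{Grozin26}.
Less is known for (axial-)tensor currents.
The massless correlator is available at NNLO~\cite{Gracey,ChetyrkinMaier}.
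For massive quarks, NLO results were obtained at $q^2=0$ in Ref.~\cite{Bharucha} and to first order in one mass in Ref.~\cite{Pullin}, and there is a lattice QCD determination~\cite{Harrison}.
Generet, Gubernari and Loisa~\cite{GGL} completed the NLO calculation for arbitrary masses and momentum.
They found scale uncertainties of up to $15\%$ and called for an NNLO calculation.
To our knowledge, no genuine three-loop term of the massive tensor correlator has been calculated so far.

Here we obtain three results beyond Ref.~\cite{GGL}.
The first is the $\alpha_s^n\beta_0^{n-1}$ term for every $n$, with full mass and momentum dependence, Eqs.~\eqref{eq:master} and~\eqref{eq:Cn}.
The second is the complete $C_FT_F$ part of the NNLO correction for the same kinematics, including the masses of the quarks in the second loop, Eq.~\eqref{eq:TF}.
The third is a closed form, Eq.~\eqref{eq:closed}, for the function that generates both at the point used in unitarity bounds.
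The treatment of quark-loop chains is standard~\cite{PMP,Broadhurst,Beneke}, and we follow its application to massive correlators by Grozin and Sturm~\cite{GrozinSturm}.
The new part is the calculation of the generating function for tensor currents and two masses.

Section~\ref{sec:calc} contains the derivation and its checks.
Section~\ref{sec:num} gives numbers for $b$-quark currents, and Section~\ref{sec:conc} concludes.

\section{Analytical calculation}
\label{sec:calc}

We fix the notation at one loop (Subsection~\ref{sec:onel}) and calculate the two-loop diagrams with a non-integer power of the gluon propagator (Subsection~\ref{sec:twol}).
From these we derive the higher-order corrections (Subsection~\ref{sec:high}) and the closed form for the lowest moment (Subsection~\ref{sec:mom}).
The checks are collected in Subsection~\ref{sec:comp}.

\subsection{Theoretical framework and one-loop result}
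\label{sec:onel}

We use the definitions of Ref.~\cite{GGL}:
\begin{gather}
 i\!\int\! d^4x\,e^{iq\cdot x}\langle 0|T\{\bar\psi_1\sigma^{\mu\alpha}q_\alpha\psi_2(x)\,
 \bar\psi_2\sigma^{\nu\beta}q_\beta\psi_1(0)\}|0\rangle
 =\Big(\frac{q^\mu q^\nu}{q^2}-g^{\mu\nu}\Big)\Pi_T(q^2)\,,\\
 \chi_T(Q^2;k)=\frac1{k!}\Big[\frac{\partial}{\partial q^2}\Big]^k\Pi_T(q^2)\Big|_{q^2=-Q^2}\,,
 \qquad k\ge3\,.\label{eq:chi}
\end{gather}
The axial-tensor quantities $\Pi_{AT}$ and $\chi_{AT}$ follow from $m_1\to-m_1$.
The masses, the current and the coupling are renormalised in the \MSbar\ scheme at the scale $\mu$, with $n_f$ flavours.
For any dimensionless variable $v$ we write $\bar v=1-v$. We also define
\begin{equation}
\begin{gathered}
 a=C_F\frac{\alpha_s}{4\pi}\,,\qquad b=\beta_0\frac{\alpha_s}{4\pi}\,,\qquad
 \beta_0=11-\tfrac43T_Fn_f\,,\qquad C_F=\tfrac43\,,\qquad T_F=\tfrac12\,,\\
 \tau=t\bar t\,,\qquad M^2=\bar t\,m_1^2+t\,m_2^2\,,\qquad
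 \hat m=\bar t\,m_1+t\,m_2\,,\qquad\delta=m_1-m_2\,,
\end{gathered}
\end{equation}
where $t$ is a Feynman parameter.

We set $\Pi_T=-Q^2P(Q^2)$, so that $\chi_T(0;3)$ is the coefficient of $Q^4$ in $P$.
Terms of $P$ that are constant or linear in $Q^2$ drop out of Eq.~\eqref{eq:chi}, and $\simeq$ denotes equality up to such terms.

We work in Euclidean space with $q=Qn$ and $n^2=1$.
The index $j$ runs over the three directions orthogonal to $n$.
The quark momenta $p_1$ and $p_2=p_1+q$ have components $p_{i\parallel}$ along $n$ and a common transverse part $\mathbf p$.
The propagators are $N_i/D_i$, with $N_i=m_i-i\slashed p_i$ and $D_i=p_i^2+m_i^2$.
The colour factor $N_c=3$ cancels the factor $1/3$ from averaging over $j$, and hence
\begin{equation}
 P^{(0)}=\int\!\frac{d^4p_1}{(2\pi)^4}\sum_j
 \frac{\tr[\gamma_j\slashed nN_2\slashed n\gamma_jN_1]}{D_1D_2}\,.
\end{equation}
For any scalar $s$ and four-vector $v$,
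\begin{equation}
 \sum_j\tr[\gamma_j\slashed nN_2\slashed n\gamma_j(s-i\slashed v)]
 =4\,(3sm_2+3v_\parallel p_{2\parallel}-\mathbf v\cdot\mathbf p)\,.\label{eq:tr0}
\end{equation}
The polynomial $\mathcal H=3p_{1\parallel}p_{2\parallel}-\mathbf p^2$ is harmonic in $p_1$, so its average over any sphere equals its value at the centre. This gives
\begin{equation}
 P^{(0)}\simeq-\frac{3}{4\pi^2}\int_0^1\!dt\,(m_1m_2-\tau Q^2)\ln(M^2+\tau Q^2)\,.
\end{equation}
We denote the corresponding moment~\eqref{eq:chi} by $\chi^{(0)}$.

\subsection{Two-loop result with a modified gluon propagator}
\label{sec:twol}

Let $aP^{(1)}(u)$ be the sum of the two self-energy diagrams and the vertex diagram, with the gluon propagator replaced by $\delta_{\rho\sigma}/(k_g^2)^{1+u}$.
Longitudinal terms in the propagator cancel in this sum.
Each diagram carries a factor $-g_s^2C_F=-16\pi^2a$.
Primed quantities depend on $p_i'=p_i+k_g$.

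We take $m_1,m_2>0$ and $\frac12<\operatorname{Re}u<1$, and route $q$ through a quark line without a self-energy insertion.
After three derivatives with respect to $Q$, every subgraph has a negative degree of divergence, and the gluon propagator is integrable at $k_g=0$.
We can therefore work in four dimensions and continue in $u$ afterwards.

\paragraph{Traces.}
The self-energy insertion on line 1 reduces to Eq.~\eqref{eq:tr0} through
\begin{equation}
 N_1\gamma_\rho N_1'\gamma_\rho N_1=(4p_1\cdot p_1'+8m_1^2)N_1+D_1(2i\slashed p_1'-4m_1)\,.\label{eq:trS}
\end{equation}
For the vertex diagram, let $c=m_1p_{2\parallel}-m_2p_{1\parallel}$ and decompose
\begin{equation}
 N_1\gamma_j\slashed nN_2=-Q\,\mathbf p_j-i\,(c\,\gamma_j-\delta\,\mathbf p_j\slashed n)
 -i(m_1+m_2)\,\slashed{\mathbf p}\wedge\gamma_j\wedge\slashed n+(\text{rank two})\,,
\end{equation}
where $\wedge$ is the antisymmetrised product.
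The matrix $N_2'\slashed n\gamma_jN_1'$ is the same expression with primed momenta and the $\gamma$ matrices in reverse order.
The contraction $\gamma_\rho\cdots\gamma_\rho$ multiplies terms of rank $0,1,2,3$ by $4,-2,0,2$.
The rank-two part thus drops out, leaving
\begin{equation}
 \sum_j\tr[\gamma_j\slashed nN_2\gamma_\rho N_2'\slashed n\gamma_jN_1'\gamma_\rho N_1]
 =24\,cc'+8\big[2Q^2+\delta^2-2(m_1+m_2)^2\big]\,\mathbf p\cdot\mathbf p'\,.\label{eq:trV}
\end{equation}

\paragraph{Momentum integrals.}
We assign the total Schwinger parameter $\sigma\xi$ to the unprimed quark lines, $\sigma\bar\xi$ to the primed ones, and $\sigma\xi\bar\xi\bar w/w$ to the gluon.
Let $y$ and $y'$ be the fractions of the first two that belong to flavour 2, and define
\begin{equation}
 t=\xi y+\bar\xi y'\,,\quad h=\frac{\xi(y-y')}{t}\,,\quad\theta=\frac{w\bar\xi}{\xi}\,,\quad
 z_h=t(1+h^2\theta)\,,\quad \cM_h^2=M^2+Q^2t\,\bar z_h\,.
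\end{equation}
We abbreviate $z_1$ by $z$.
The self-energy diagram on line 1 has $y'=0$, and therefore $h=1$ and $\xi>t$.
In the vertex diagram, the symmetry $p_i\leftrightarrow p_i'$ lets us take $y>y'$ and multiply by two.
The part of this region with $\xi>t$ is $0<h<1$, and the part with $\xi<t$ is its image under $m_1\leftrightarrow m_2$.

The Gaussian integrations give the measure
\begin{equation}
 \frac{d\sigma\,dt\,d\xi\,dw}{(16\pi^2)^2\,\Gamma(1+u)}
 \Big(\frac{\sigma\xi\bar\xi\bar w}{w}\Big)^{u}e^{-\sigma\cM_h^2}\times
 \begin{cases}(t/\xi)\,dh&\text{vertex,}\\
 [\sigma(\xi-t)]^{\nu-1}/(\sigma\xi\bar\xi)&\text{self-energy term with }D_1^{-\nu}.\end{cases}
 \label{eq:measure}
\end{equation}
The mean momenta are $\av{p_1}=-t(1+h\theta)q$ and $\av{p_1'}=-t(1-hw)q$.
Each component of $p_1$ has variance $(1+\theta)/(2\sigma)$, and covariance $\bar w/(2\sigma)$ with the same component of $p_1'$.
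For $h=1$ it follows that
\begin{equation}
\begin{gathered}
 \av{\mathcal H}=-3Q^2z\bar z\,,\qquad\av{p_1\cdot p_1'}=Q^2t\bar wz+2\bar w/\sigma\,,\\
 \av{p_1\cdot p_1'\,\mathcal H}=\av{p_1\cdot p_1'}\av{\mathcal H}+3Q^2\bar wz(z-\bar z)/\sigma\,.
\end{gathered}
\end{equation}
Averaging Eqs.~\eqref{eq:trS} and~\eqref{eq:trV} and integrating over $\sigma$, we obtain
\begin{equation}
\begin{aligned}
 P^{(1)}(u)\simeq{}&-\frac{3}{4\pi^2}\int_0^1\!dt\int_t^1\!d\xi\int_0^1\!dw\,
 \Big(\frac{\xi\bar\xi\bar w}{w}\Big)^{u}
 \bigg\{\frac1{\xi\bar\xi}\bigg[\frac{S_0}{\cM_1^{2+2u}}+\frac{S_1}{u\,\cM_1^{2u}}\bigg]\\
 &\qquad+\frac{4t}{\xi}\int_0^1\!dh\bigg[\frac{V_0}{\cM_h^{2+2u}}+\frac{V_1}{u\,\cM_h^{2u}}\bigg]\bigg\}
 +(m_1\leftrightarrow m_2)\,,
\end{aligned}\label{eq:master}
\end{equation}
where
\begin{equation}
\begin{aligned}
 S_0&=4(\xi-t)(2m_1^2+Q^2t\bar wz)(m_1m_2-Q^2z\bar z)\,,\\
 S_1&=4(\xi-t)\bar w\,[2m_1m_2+Q^2z(z-3\bar z)]-4m_1m_2+2Q^2t\bar w\bar z\,,\\
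 V_0&=Q^2(\hat m-\delta\,th\theta)(\hat m+\delta\,thw)\,,\qquad V_1=(Q^2-4m_1m_2)\,\bar w\,.
\end{aligned}
\end{equation}
Since $0\le t\bar z_h\le\tau$ and $M^2\ge\tau(m_1+m_2)^2$, this representation holds in the whole complex $q^2$ plane, cut along $q^2\ge(m_1+m_2)^2$.

Equation~\eqref{eq:master} can be expanded in $u$ to any order.
The explicit factors $1/u$ cause no pole in the moments, because $S_1$ and $V_1$ are linear in $Q^2$.
The substitution $t=\xi t'$ maps the domain to the unit cube, cancels the factors $1/\xi$, and makes $S_i$, $V_i$ and $\cM_h^2$ polynomials.
The only pole at $u=0$ then comes from $\xi=1$. It is isolated by
\begin{equation}
 \int_0^1\!d\xi\,\bar\xi^{\,u-1}f(\xi)=\frac{f(1)}u+\int_0^1\!d\xi\,\bar\xi^{\,u-1}[f(\xi)-f(1)]\,.
\end{equation}
Let $X(u)$ be the moment~\eqref{eq:chi} formed from $P^{(1)}(u)$, and define
\begin{equation}
 F(u)=u\,(\mu^2e^{5/3})^uX(u)=\sum_{n\ge0}F_nu^n\,.\label{eq:F}
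\end{equation}
Each $F_n$ is thus a convergent integral of rational functions and logarithms.

\subsection{Three-loop and all-order results}
\label{sec:high}

\paragraph{Massless quark loops.}
The highest power of $n_f$ at each order comes from a chain of quark loops in the gluon line.
We use three known results on such chains.
First, in $4-2\epsilon$ dimensions their sum has the form~\cite{PMP,Broadhurst,GrozinSturm}
\begin{equation}
 \frac{C_F}{\beta_0}\,\Sigma[F]\,,\qquad
 \Sigma[f]\equiv\sum_{L\ge1}\frac{f(\epsilon,L\epsilon)}{L}\Big(\frac{b}{\epsilon+b}\Big)^L\,,
\end{equation}
where $F(\epsilon,u)$ is regular at the origin and $F(0,u)$ is the function~\eqref{eq:F}.
Second, for $f=\sum f_{ij}\epsilon^iu^j$ the poles of $\Sigma[f]$ in $\epsilon$ depend only on $f(\epsilon,0)$, and the finite part is~\cite{PMP,Broadhurst}
\begin{equation}
 \sum_{n\ge1}b^n\Big[(n-1)!\,f_{0n}-\frac{(-1)^n}{n}f_{n0}\Big]\,.\label{eq:finite}
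\end{equation}
Third, in this limit the mass and the tensor current $J$ obey
$d\ln m/d\ln\mu^2=-a\,\phi_m(b)$ and $d\ln J/d\ln\mu^2=-a\,\phi_T(b)$, with~\cite{PMP,BG}
\begin{equation}
 \frac{\phi_m(b)}{3+2b}=\frac{\phi_T(b)}{1+2b}
 =\frac{\Gamma(4+2b)}{3\,\Gamma(2+b)^2\,\Gamma(3+b)\,\Gamma(1-b)}\,.
\end{equation}
We write $\phi=\sum_n\phi_nb^n$, so that $\phi_m=3+\frac52b-\frac{35}{12}b^2+\dots$ and $\phi_T=1+\frac{13}6b-\frac34b^2+\dots$

For $k\ge3$ there is no overall divergence.
The residue $F(\epsilon,0)$ therefore comes only from the mass and current subdivergences:
\begin{equation}
 F(\epsilon,0)=-\big[2\phi_T(-\epsilon)-\phi_m(-\epsilon)\,\cD\big]\chi^{(0)}(\epsilon)\,,\qquad
 \cD=m_1\frac{\partial}{\partial m_1}+m_2\frac{\partial}{\partial m_2}\,.\label{eq:res}
\end{equation}
We apply Eq.~\eqref{eq:finite} separately to $F(\epsilon,u)-F(\epsilon,0)$, which produces no poles, and to $\phi_T(-\epsilon)$ and $\phi_m(-\epsilon)$.
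The counterterms multiply the same functions $\chi^{(0)}(\epsilon)$ and $\cD\chi^{(0)}(\epsilon)$ and remove exactly the poles of the latter two sums.
The limit $\epsilon\to0$ then gives
\begin{equation}
 \chi_T=\chi^{(0)}+a\sum_{n\ge1}C_n\,b^{n-1}\,,\qquad
 C_n=(n-1)!\,F_n+\frac1n\big(2\phi_{T,n}-\phi_{m,n}\cD\big)\chi^{(0)}\,.\label{eq:Cn}
\end{equation}
The term $n=1$ is the full NLO correction.
For $n\ge2$, Eq.~\eqref{eq:Cn} gives the exact coefficient of $\alpha_s^nn_f^{n-1}$.
In particular, $C_2=F_2+(\frac{35}{24}\cD-\frac34)\chi^{(0)}$.

\paragraph{Massive quark loops.}
A non-diagonal current has no singlet diagrams.
Every three-loop diagram with a second quark loop is thus a vacuum-polarisation insertion.
A renormalised loop of mass $m_f$ multiplies the gluon propagator by
$8T_F\frac{\alpha_s}{4\pi}\int_0^1dv\,v\bar v\ln[(m_f^2+v\bar vk_g^2)/\mu^2]$.
The difference from a massless loop is $8T_F\frac{\alpha_s}{4\pi}$ times
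\begin{equation}
 \int_0^1\!dv\,v\bar v\ln\Big(1+\frac{m_f^2}{v\bar vk_g^2}\Big)
 =\int\!\frac{du}{2\pi i}\,K(u)\Big(\frac{m_f^2}{k_g^2}\Big)^{u},\qquad
 K(u)=\frac{\pi}{u\sin\pi u}\,\frac{\Gamma(2-u)^2}{\Gamma(4-2u)}\,.
\end{equation}
The contour is a vertical line with $0<\operatorname{Re}u<1$.
This difference falls like $1/k_g^2$, so it needs no further counterterm (see Ref.~\cite{BBB} for massive insertions in other observables).
As $K$ decays exponentially along the contour, the integrations can be exchanged.
The complete quark-loop part of the NNLO correction is
\begin{equation}
 \chi_T\big|_{\alpha_s^2T_F}=C_FT_F\Big(\frac{\alpha_s}{4\pi}\Big)^2\sum_{f=1}^{n_f}
 \Big[-\frac43C_2+\Delta(m_f)\Big],\qquad
 \Delta(m_f)=8\!\int\!\frac{du}{2\pi i}\,K(u)\,m_f^{2u}X(u)\,.\label{eq:TF}
\end{equation}
The sum includes the two flavours in the current, and $\Delta(0)=0$.

\subsection{Closed form for the lowest moment}
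\label{sec:mom}

We now set $Q^2=0$ and $k=3$, and carry out all the integrations in Eq.~\eqref{eq:master}.

\paragraph{Reduction to one integral.}
We expand to order $Q^4$ before integrating over $\sigma$.
Under the integral with weight $\sigma^{\kappa}e^{-\sigma M^2}$, integration by parts in $\sigma$ and $t$ allows the replacements
\begin{equation}
 \sigma m_1^2f(t)\to(\kappa-t\,\partial_t)f\,,\qquad\sigma m_2^2f(t)\to(\kappa+\bar t\,\partial_t)f\,.
\end{equation}
They follow from $m_1^2=(1-t\partial_t)M^2$ and $m_2^2=(1+\bar t\partial_t)M^2$; the boundary terms vanish.
Only two mass structures remain, one even and one odd in $m_1$:
\begin{equation}
 X(u)=-\frac{3}{4\pi^2}\frac{\pi u}{\sin\pi u}\,I(u)\,,\qquad
 I(u)=\int_0^1\!dt\,\bigg[\frac{\omega_e(t)}{M^{2+2u}}+(1+u)\frac{m_1m_2\,\omega_o(t)}{M^{4+2u}}\bigg].\label{eq:I}
\end{equation}
To write the weights, let $A=\bar t-th\theta$ and $B=\bar t+thw$, and define
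\begin{equation}
 \av f_J=\frac{\sin\pi u}{\pi u}\int_t^1\!\frac{d\xi}{\xi\bar\xi}\int_0^1\!dw\,\Big(\frac{\xi\bar\xi\bar w}w\Big)^{u}f\,,\quad
 \av f_K=\av{(\xi-t)f}_J\,,\quad\av f_V=\int_0^1\!dh\,\av{\bar\xi f}_J\,.
\end{equation}
Then $\omega(t)=\tilde\omega(t)+\tilde\omega(\bar t)$, with
\begin{align}
 \tilde\omega_e={}&t\,\av{z\bar z\,[8(u-2)\bar z+16z+\bar w(12\bar z-8z)]}_K
 +t^2\av{\bar z^2(8z-2\bar w)}_J-4t^2\av{\bar w\bar z_h}_V\nonumber\\
 &-4(u-t\partial_t)\,t^2\av{\bar z_hAB}_V-4(u+\bar t\partial_t)\,t^2\av{\bar z_h\bar A\bar B}_V\,,\\
 \tilde\omega_o={}&4t^2\av{(u-1)\bar z^2+2z\bar z+\bar w\bar z(\bar z-z)}_K-2t^2(\bar t-t)\av{\bar z^2}_J\nonumber\\
 &-4t^2\av{\bar z_h(A\bar B+\bar AB)+2t\bar w\bar z_h^2}_V\,.
\end{align}
The $h$ integrals are polynomial, and the normalised $w$ average of $w^i$ is $(1-u)_i/(i+1)!$, where $(\cdot)_i$ is the rising factorial.
The $\xi$ integrals are
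\begin{equation}
 L_i(t)=\int_t^1\!d\xi\,\xi^{u-i}\,\bar\xi^{\,u+i-1}\,,\qquad(i-u)L_{i+1}+(i+u)L_i=t^{u-i}\,\bar t^{\,u+i}\,,
\end{equation}
so they all reduce to $L\equiv L_1$. Collecting terms gives
\begin{equation}
\begin{aligned}
 \omega(t)&=\Lambda(t)L(t)+\Lambda(\bar t)L(\bar t)+\tau^u(e_1\tau+e_2\tau^2)\,,\\
 \Lambda(t)&=-(1+u)e_1t^5+l_1t^4\bar t+l_2t^3\bar t^{\,2}+l_3t^2\bar t^{\,3}\equiv\sum_{n=2}^5\lambda_nt^n\,,
\end{aligned}\label{eq:omega}
\end{equation}
with the coefficients in Table~\ref{tab:w}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cll}
\toprule
 &$\omega_e$&$\omega_o$\\\midrule
$e_1$&$\frac1{30}(10-38u+67u^2-17u^3)$&$\frac1{15}(6-13u+17u^2)$\\
$e_2$&$\frac8u+\frac1{90}(-460+1939u-1054u^2+147u^3)$&$\frac4u+\frac1{15}(-61+170u-49u^2)$\\
$l_1$&$\frac1{18}(-34+204u-471u^2+146u^3-9u^4)$&$\frac13(-8+21u-34u^2+3u^3)$\\
$l_2$&$24-74u+30u^2-4u^3$&$8-28u+6u^2$\\
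$l_3$&$-6(1-u)(2-u)$&$-6(1-u)$\\\bottomrule
\end{tabular}
\caption{Coefficients of the mass-independent weights in Eq.~\eqref{eq:omega}.\label{tab:w}}
\end{table}

\paragraph{Form of the last integral.}
We use units with $m_2=1$ and define $r=m_1/m_2$, $x=r^2$ and
\begin{equation}
 G=\frac{\Gamma(1+u)^2}{\Gamma(1+2u)}\,,\qquad\cF(v)={}_2F_1(u,u;1+2u;v)\,,\qquad\varphi=\Big(\frac{\tau}{M^2}\Big)^{u}.
\end{equation}
The functions $\Lambda M^{-2-2u}$ and $\Lambda M^{-4-2u}$ have primitives equal to a polynomial times $M^{-2u}$ and $M^{-2-2u}$, respectively.
We integrate by parts, using $L'=-\tau^u/t$, $L(0)=G/u$ and $L(1)=0$.
The terms with $L(\bar t)$ leave the boundary contribution
\begin{equation}
 \frac Gu\sum_{n=2}^5\frac{n!}{\bar x^{\,n+1}}
 \bigg[\frac{\lambda_n^e}{(-u)_{n+1}}+\frac{r\,(1+u)\lambda_n^o}{(-1-u)_{n+1}}\bigg],\label{eq:bdry}
\end{equation}
and those with $L(t)$ leave its image under $m_1\leftrightarrow m_2$.

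What remains is the integral of $\varphi$ times a rational function of $t$.
We apply partial fractions and the identities $\int_0^1dt\,\partial_t(f\varphi)=0$ for $f=1$, $t$, $\tau/M^2$ and $t^i\bar tM^2$.
They reduce this integral to
\begin{equation}
 U_1=\int_0^1\!\frac{dt}{\bar t}\,\varphi=\frac Gu\,\cF(1-x)\,,\qquad
 U_2=\int_0^1\!\frac{dt}{t}\,\varphi=\frac Gu\,x^{-u}\cF(1-1/x)\,.
\end{equation}
Each step that lowers the degree in $t$ costs one power of $m_2^2-m_1^2$, and at most six such powers occur.
No negative powers of the masses arise, because $\Lambda(t)\propto t^2$ and $e_1\tau+e_2\tau^2\propto\tau$.
Dimensional analysis and the symmetry $m_1\leftrightarrow m_2$ then imply
\begin{equation}
\boxed{\;
\begin{gathered}
 I(u)=\frac{G\,Z(r,u)}{3u^2\,(1-u)_4\,(1-x)^6}\,,\qquad Z=Y(r)+r^{10}x^{-u}\,Y(1/r)\,,\\
 Y(r)=\sum_{i=0}^{10}\big[\eta_i(u)+\rho_i(u)\,\cF(1-r^2)\big]\,r^i\,,
\end{gathered}\;}\label{eq:closed}
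\end{equation}
where $\eta_i$ and $\rho_i$ do not depend on the masses.

\paragraph{Coefficients.}
The $\eta_i$ are read off from Eq.~\eqref{eq:bdry}.
The eleven $\rho_i$ are fixed by the following eleven linear conditions.

(i) As $r\to0$, the even and odd parts of $I$ behave as $H_e$ and $rH_o$.
To calculate these we set $M^2=t$ and use $L(t)+L(\bar t)=(G-\tau^u)/u$, together with
$\int_0^1dt\,t^{n-1-u}L=\Gamma(n)\Gamma(1+u)/[(n-u)\Gamma(n+1+u)]$, continued in $n$. We find
\begin{align}
 H_e&=\frac{8(1+u)(1-2u)G-8+24u-17u^2+15u^3-7u^4+u^5}{3u^2(1-u)(2-u)(4-u)}\,,\label{eq:He}\\
 H_o&=\frac{2}{3u^2(1-u)_4}\big[6(1+u)(4+u)(1-2u)G-24+66u-112u^2\nonumber\\
 &\hspace{35mm}+145u^3-58u^4+19u^5-7u^6+u^7\big]\,.
\end{align}

(ii) Terms $r^i\ln x$ in $I$ arise from the terms $t^{n+u}$ in the small-$t$ expansion of the weights.
These start at $n=2$, and Table~\ref{tab:w} gives the coefficient of $\ln x$ as
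\begin{equation}
 \frac{2(30+11u+17u^2+4u^3+u^4)}{3u}\,r^3-\frac{120+37u+62u^2-2u^4-u^5}{6u}\,r^4+\mathcal O(r^5)\,.
\end{equation}
The coefficients of $\ln x$ in $U_1$ and $U_2$ are $ux+\frac12u(1+u)^2x^2+\dots$ and $-1-u(1+u)x+\dots$, respectively.
Matching the orders $r^0$ to $r^4$ gives five conditions.

(iii) The even and odd parts of $I$ are regular at $x=1$.
The absence of their poles of order six and four gives four conditions.

Conditions (i) and (ii) give $\rho_9=\rho_{10}=0$ and fix $\rho_0$, $\rho_1$, $\rho_7$, $\rho_8$ and $\rho_6-u\rho_2$.
Condition (iii) then determines $\rho_2,\dots,\rho_5$ uniquely.
The solution is listed in Table~\ref{tab:p}.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrr|rrrrrrrr}
\toprule
 &\multicolumn{5}{c|}{$\eta_i(u)$}&\multicolumn{8}{c}{$\rho_i(u)$}\\
$i$&$u^0$&$u^1$&$u^2$&$u^3$&$u^4$&$u^0$&$u^1$&$u^2$&$u^3$&$u^4$&$u^5$&$u^6$&$u^7$\\\midrule
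0&24&$-32$&$-40$&16&0&$-24$&80&$-75$&62&$-36$&10&$-1$&0\\
1&48&$-36$&$-108$&$-24$&0&$-48$&132&$-224$&290&$-116$&38&$-14$&2\\
2&$-136$&168&240&$-64$&0&136&$-576$&885&$-821$&302&$-24$&$-7$&1\\
3&1920&$-4944$&1212&120&$-36$&$-1344$&5088&$-2676$&726&$-156$&$-54$&42&$-6$\\
4&$-1728$&4896&$-1980$&72&36&1152&$-3880$&767&1093&$-434$&$-18$&27&$-3$\\
5&3024&$-7812$&3780&$-504$&0&$-3024$&6948&$-1560$&$-1362$&660&$-6$&$-42$&6\\
6&$-864$&1800&$-1260$&360&$-36$&1440&$-2432$&1383&$-643$&106&68&$-29$&3\\
7&864&$-1800$&1260&$-360$&36&$-1440$&2424&$-1684$&1114&$-388$&22&14&$-2$\\
8&0&0&0&0&0&0&$-24$&80&$-75$&62&$-36$&10&$-1$\\\bottomrule
\end{tabular}
\caption{The polynomials in Eq.~\eqref{eq:closed}, exact in $u$. They vanish for $i=9,10$.\label{tab:p}}
\end{table}

\paragraph{Expansion in the coupling.}
We restore $m_2$, choose $\mu=m_2$, and write Eq.~\eqref{eq:Cn} as
\begin{equation}
 \chi_T(0;3)=\frac1{16\pi^2m_2^2}\Big[c_0(r)+a\sum_{n\ge1}c_n(r)\,b^{n-1}\Big]\,.\label{eq:series}
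\end{equation}
Here $\cD\chi^{(0)}=-2\chi^{(0)}$, and the expansions we need are
\begin{equation}
\begin{gathered}
 16\pi^2m_2^2\,F(u)=-\frac{Z}{6u\,\bar x^6}\Big[1+\frac{15}4u+\frac{1115}{144}u^2+\dots\Big]\,,\\
 \cF(v)=1+u^2\Li_2(v)-2u^3\Li_3(v)+\dots
\end{gathered}
\end{equation}
With $Z=Z_1u+Z_2u^2+Z_3u^3+\dots$ this gives
\begin{align}
 c_0&=\frac{Z_1}{48\bar x^6}
 =\frac{1-8x+8x^3-x^4-12x^2\ell+2r\,[1+9x-9x^2-x^3+6x(1+x)\ell]}{\bar x^5}\,,\nonumber\\
 c_1&=-\frac{Z_2}{6\bar x^6}-\frac{62}3c_0\,,\qquad
 c_2=-\frac{4Z_3+15Z_2}{24\bar x^6}-\frac{1181}{18}c_0\,,\label{eq:c2}
\end{align}
where $\ell=\ln x$.
Let $s_n(r)$ and $R_n(r)$ be the coefficients of $u^n$ in $\sum_i(\eta_i+\rho_i)r^i$ and $\sum_i\rho_ir^i$, and let $\tilde f(r)=r^{10}f(1/r)$. Then
\begin{align}
 Z_2={}&s_2+\tilde s_2-\ell\tilde s_1+\tfrac12\ell^2\tilde s_0+R_0\Li_2(1-x)+\tilde R_0\Li_2(1-1/x)\,,\nonumber\\
 Z_3={}&s_3+\tilde s_3-\ell\tilde s_2+\tfrac12\ell^2\tilde s_1-\tfrac16\ell^3\tilde s_0
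 +R_1\Li_2(1-x)+(\tilde R_1-\ell\tilde R_0)\Li_2(1-1/x)\nonumber\\
 &-2R_0\Li_3(1-x)-2\tilde R_0\Li_3(1-1/x)\,.
\end{align}
For a light quark, with $\zeta_n=\zeta(n)$, these results and Eq.~\eqref{eq:He} give
\begin{equation}
\begin{aligned}
 c_1&=-\tfrac32+4\zeta_2+(14+8\zeta_2)\,r+\mathcal O(r^2)\,,\\
 c_2&=-\tfrac{485}{72}+\tfrac53\zeta_2-8\zeta_3+\big(\tfrac{575}{18}+8\zeta_2-16\zeta_3\big)r+\mathcal O(r^2)\,,\\
 c_3&=\tfrac{30863}{1296}-\tfrac{235}{18}\zeta_2-44\zeta_3+38\zeta_4+\mathcal O(r)\,.
\end{aligned}
\end{equation}

\subsection{Comparison with previous results}
\label{sec:comp}

Two checks apply to all masses and momenta.
The residues of Eq.~\eqref{eq:master} at $u=0$ and $u=1$ come from $\xi=1$ and $w=0$, respectively.
In both cases $\cM_h^2$ becomes $\cM^2=M^2+\tau Q^2$.
We can then integrate by parts, using $m_1^2+Q^2t^2=(1-t\partial_t)\cM^2$ and $m_2^2+Q^2\bar t^{\,2}=(1+\bar t\partial_t)\cM^2$.
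At $u=0$ we find the residue $-(2-3\cD)P^{(0)}$.
This agrees with Eq.~\eqref{eq:res} and with the counterterms of Ref.~\cite{GGL}, including that of the current.
At $u=1$ the self-energy and vertex residues cancel, as they must since the OPE has no gauge-invariant operator of dimension two.
Accordingly, both weights in Eq.~\eqref{eq:omega} vanish identically at $u=1$.

The first infrared renormalon lies at $u=2$, where the weights reduce to $\omega_e=-3\tau^3$ and $\omega_o=\frac12\tau^2(1-5\tau)$.
With the modified propagator, the gluon condensate $\av{\frac{\alpha_s}\pi G^a_{\mu\nu}G^a_{\mu\nu}}$ has the infrared pole $9a/[\pi^2(2-u)]$.
Its coefficient in $\chi_T(0;3)$ must therefore be $I(2)/6$, which behaves as $1/(12m_1m_2^5)$ for $m_1\to0$.
The same term follows from the tree-level contribution $-\av{\bar\psi_1\psi_1}/m_2^5$ and the relation
$\av{\bar\psi_1\psi_1}=-\av{\frac{\alpha_s}\pi G^a_{\mu\nu}G^a_{\mu\nu}}/(12m_1)$ of Ref.~\cite{SVZ}.

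For $m_1=m_2=0$, Eq.~\eqref{eq:master} gives
$P^{(1)}\simeq\frac3{4\pi^2}Q^{2-2u}\big[\frac1{3u^2}-\frac2{9u}+\mathcal O(1)\big]$.
Through Eq.~\eqref{eq:Cn} this yields the known factor $1+\frac79\frac{\alpha_s}\pi$ in the spectral density at $\mu^2=q^2$~\cite{BallBraun}.

The absence of the double pole at $x=1$ was not used to derive Table~\ref{tab:p}.
We verified it at $u=\frac12$, separately for the even and odd parts.
Finally, $c_1$ is compared with the NLO numbers of Ref.~\cite{GGL} in the next section.

\section{Numerical results}
\label{sec:num}

Table~\ref{tab:num} shows the lowest moments for $\mu=m_2=\overline m_b(\overline m_b)=4.183\,\GeV$.
All numbers are evaluations by hand of the formulae above.

Reference~\cite{GGL} does not list its coupling and lighter masses after evolution to this scale.
We inferred $\alpha_s=0.226$, $r=0.0190$ for the strange quark and $r=0.2265$ for the charm quark from its results.
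With these three inputs, its five NLO values at $Q^2=0$ are reproduced to within one unit in the last digit.
Our own estimates of the evolved inputs are $\alpha_s=0.2246$ and, for charm, $r=0.222$.
They change the massless and charm NLO entries by less than $1\%$.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llccccccc}
\toprule
$r$& &$c_0$&$c_1$&$c_2$&NLO~\cite{GGL}&NLO&$\alpha_s^2$ per flavour&NLO $+\,\alpha_s^2\beta_0$\\\midrule
$0$&$\chi_{T,AT}$&1&5.080&$-13.61$&$4.060^{+0.119}_{-0.589}$&4.060&$+0.0142$&3.897\\
$0.0190$&$\chi_T$&1.0365&5.564&$-13.22$&$4.235^{+0.140}_{-0.631}$&4.234&$+0.0138$&4.076\\
 &$\chi_{AT}$&0.9614&4.578&$-14.01$&$3.877^{+0.108}_{-0.557}$&3.877&$+0.0146$&3.709\\
$0.2265$&$\chi_T$&1.1717&7.103&$-14.08$&$4.857^{+0.173}_{-0.723}$&4.857&$+0.0147$&4.688\\
 &$\chi_{AT}$&0.6096&2.233&$-10.38$&$2.400^{+0.078}_{-0.335}$&2.400&$+0.0108$&2.276\\\bottomrule
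\end{tabular}
\caption{Coefficients in Eq.~\eqref{eq:series} and, in the last four columns, contributions to $\chi_{T,AT}(0;3)$ in units of $10^{-4}\,\GeV^{-2}$.
The second-to-last column is the exact three-loop contribution of one massless flavour.
The last column uses $\beta_0=23/3$.\label{tab:num}}
\end{table}

The $\alpha_s^2\beta_0$ term lowers the moments by $3.5$--$5.2\%$, which is inside the scale uncertainty of Ref.~\cite{GGL}.
For $m_1=0$ we also have $c_3=-9.42$ and $c_4=-42.8$, so the large-$\beta_0$ series through five loops is
\begin{equation}
 \chi_T(0;3)=3.619\cdot10^{-4}\,\GeV^{-2}\,\big(1+0.1218-0.0450-0.0043-0.0027+\dots\big)\,.
\end{equation}
The four- and five-loop terms together are below $1\%$.

We illustrate the effect of massive loops for $m_1=0$, where $I=H_e$.
For $m_f=m_2$ we close the contour in Eq.~\eqref{eq:TF} to the left.
The term with $G$ in Eq.~\eqref{eq:He} contributes $-96\,(\frac{16}3\zeta_3-\frac{8171}{1296})=-10.2$ to $\Delta/\chi^{(0)}$.
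The remaining residues at $u=-n$ fall like $4^{-n}$ and sum to $-10.5$.
For $m_f\ll m_2$ we close the contour to the right, where the pole at $u=1$ dominates. Hence
\begin{equation}
 \frac{\Delta(m_2)}{\chi^{(0)}}=-20.7\,,\qquad
 \frac{\Delta(m_f)}{\chi^{(0)}}=-\frac{256}3(\zeta_2-1)\frac{m_f^2}{m_2^2}
 +\mathcal O\Big(\frac{m_f^4}{m_2^4}\ln^2\frac{m_f}{m_2}\Big)\,.
\end{equation}
A massless loop gives $-\frac43c_2=18.1$ in the same units, so the $b$-quark loop nearly cancels.
With four massless flavours and the $b$ quark, the complete $C_FT_F$ correction is $+0.055\cdot10^{-4}\,\GeV^{-2}$.

The last column of Table~\ref{tab:num} is not an NNLO prediction.
Trading $n_f$ for $\beta_0$, known as naive non-abelianisation~\cite{BG}, leaves an unknown $n_f$-independent term of the same order.
For the equal-mass vector moments, the $\beta_0$ terms do not approximate the three-loop coefficients well~\cite{GrozinSturm}.
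We therefore do not reduce the uncertainties quoted in Ref.~\cite{GGL}.

\section{Summary and conclusion}
\label{sec:conc}

We have extended the NLO tensor and axial-tensor correlators of Ref.~\cite{GGL} by all three-loop quark-loop corrections and by the leading power of $\beta_0$ at every order.
The results hold for arbitrary quark masses and momentum.
At general $q^2$ they are convergent integrals, which we have not reduced to polylogarithms.
For $\chi_T(0;3)$ and $\chi_{AT}(0;3)$ the generating function is known in closed form in terms of one Gauss hypergeometric function.
The three-loop contribution of massless loops then contains nothing beyond trilogarithms, and that of a massive loop is a single contour integral.

For $b$-quark currents, the $\alpha_s^2\beta_0$ term is negative and of order $4\%$.
For a massless light quark, the next two terms of the large-$\beta_0$ series are each at least ten times smaller.
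Only the colour structures $C_F^2$ and $C_FC_A$ are now missing at NNLO, and our results provide an analytical check for a future complete calculation.

\end{document}
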